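\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypo}[theorem]{Hypothesis}
\numberwithin{equation}{theorem}

\newcommand\AAA{\mathbb{A}}
\newcommand\GG{\mathbb{G}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calE{\mathcal{E}}
\newcommand\calO{\mathcal{O}}
\newcommand\calR{\mathcal{R}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\dual{\vee}
\newcommand\del{\partial}
\newcommand\eps{\varepsilon}
\newcommand\ang[1]{\langle #1 \rangle}
\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Finiteness of rigid cohomology with coefficients\\
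via exponential twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kedlaya's theorem that an overconvergent
$F$-isocrystal on a separated scheme of finite type over a field of
characteristic $p$ has finite dimensional rigid cohomology, with or without
compact supports. Poincar\'e duality and the K\"unneth formula are recovered
as well. After a twist by the exponential of a polynomial of large degree,
the pushforward along an affine line can be computed by summing two geometric
series. This reduces the problem to differential equations in one variable
over the coefficient field, so that no relative monodromy theorem is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The finiteness problem}

Berthelot's rigid cohomology is a de Rham theory for varieties in
characteristic $p$, whose local systems are the overconvergent
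$F$-isocrystals. On affine space such an object is a module over a ring of
overconvergent power series, with a connection and a Frobenius structure.
Nothing in the definition suggests that its de Rham complex has finite
dimensional cohomology, and without Frobenius this can fail on a curve.

For curves, finiteness follows from work of Crew \cite{crew} and the $p$-adic
local monodromy theorem. The passage to higher dimensions was achieved by
Kedlaya \cite{ked}. Our aim is to make that passage by elementary means.

\subsection{The main results}

Let $\calO$ be a complete discrete valuation ring whose fraction field $K$
has characteristic $0$ and whose residue field $k$ has characteristic $p>0$.
We do not assume $k$ perfect. Frobenius structures refer to a fixed
endomorphism $\sigma_K$ of $\calO$ lifting the $q$-th power map, where $q$ is
a power of $p$. A \emph{variety} is a separated scheme of finite type over a
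field. The following are the four main theorems of \cite{ked}.

\begin{theorem} \label{thm:finite}
If $\calE$ is an overconvergent $F$-isocrystal on a $k$-variety $X$, then
every $H^i_{\rig}(X/K,\calE)$ has finite dimension over $K$.
\end{theorem}

\begin{theorem} \label{thm:finite2}
Under the same hypotheses, every $H^i_{c,\rig}(X/K,\calE)$ has finite
dimension over $K$.
\end{theorem}

\begin{theorem}[Poincar\'e duality] \label{thm:poincare}
If in addition $X$ is smooth of pure dimension $d$ and $Z \subseteq X$ is
closed, then the natural pairing
\[
H^i_{Z,\rig}(X/K,\calE) \otimes_K H^{2d-i}_{c,\rig}(Z/K,\calE^\dual) \to K
\]
is perfect.
\end{theorem}

\begin{theorem}[K\"unneth formula] \label{thm:kunneth}
Let $\calE_1,\calE_2$ be overconvergent $F$-isocrystals on $k$-varieties
$X_1,X_2$, and let $\calE$ be their external product on $X = X_1\times X_2$.
Then the natural map
\begin{equation} \label{eq:kun1}
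H^*_{c,\rig}(X_1/K,\calE_1) \otimes_K H^*_{c,\rig}(X_2/K,\calE_2)
\to H^*_{c,\rig}(X/K,\calE)
\end{equation}
is an isomorphism of graded spaces. For $X_j$ smooth and $Z_j \subseteq X_j$
closed, so is
\begin{equation} \label{eq:kun2}
H^*_{Z_1,\rig}(X_1/K,\calE_1) \otimes_K H^*_{Z_2,\rig}(X_2/K,\calE_2)
\to H^*_{Z_1\times Z_2,\rig}(X/K,\calE).
\end{equation}
\end{theorem}

\subsection{Previously known proofs}

For smooth $X$, finiteness with constant coefficients is due to Berthelot
\cite{ber-fin} and Mebkhout \cite{meb-fin}, and with unit-root coefficients to
Tsuzuki \cite{tsu-gysin}. We know of three routes to general coefficients.
\begin{itemize}
\item
Kedlaya \cite{ked} constructs Robba rings over dagger algebras and proves a
monodromy theorem over them. This yields direct images over a dense open
subset of the base of a family of curves, and the rest of the base is handled
by a Gysin isomorphism.
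\item
The semistable reduction theorem \cite{ked-ss} implies finiteness, either
through log-crystalline cohomology (Shiho \cite{shiho}) or through arithmetic
$\mathcal{D}$-modules (Caro and Tsuzuki \cite{caro-tsu}).
\item
Qin \cite[Theorem~6.3.1]{qin} has recently given a proof for smooth $X$ by
comparing the arithmetic de Rham stack of $X$ with its Hyodo--Kato stack. The
last step is brief, but it rests on solid functional analysis, the Gelfand
stacks of \cite{ablrs}, and six-functor formalisms for both constructions.
\end{itemize}

\subsection{The approach of this paper}

Everything reduces to a module $M$ on $\AAA^n$. The difficulty in pushing $M$
forward to $\AAA^{n-1}$ is that its behavior at infinity varies from fibre to
fibre. We remove the variation by twisting $M$ by $\exp(\pi\Phi)$, where
$\pi^{p-1}=-p$ and $\Phi$ is a polynomial in the fibre coordinate with unit
leading coefficient and large degree prime to $p$. The twist then dominates
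the connection, and the pushforward is an overconvergent $F$-isocrystal on
the \emph{whole} base (Theorem~\ref{thm:push}).

To recover the cohomology of $M$ itself, we add two variables and twist by
\[
\Phi = u^e + t(f-u), \qquad f = x_1^{d_1} + \cdots + x_n^{d_n},
\]
with large exponents. The excision sequence for the hyperplane $t=0$ in
$\AAA^{n+2}$ has three kinds of terms.
\begin{itemize}
\item
On $t \neq 0$ we can push forward along $x_1,\dots,x_n,u$ in turn. We arrive
at an $F$-isocrystal on $\GG_m$.
\item
On all of $\AAA^{n+2}$, integration over $t$ imposes $u=f$ and leaves the
twist of $M$ by $f^e$. This pushes forward to $\AAA^{n-1}$.
\item
On $t=0$ we find $e-1$ copies of the cohomology of $M$.
\end{itemize}
So finiteness on $\GG_m$ and on $\AAA^{n-1}$ implies finiteness on $\AAA^n$.

The closest precedents are the proofs of Monsky \cite{monsky}, for algebraic
de Rham cohomology, and of Mebkhout \cite{meb-fin}, for Monsky--Washnitzer
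cohomology. Both concern constant coefficients. Following Dwork \cite{dwork},
they deform an exponential by a multiple of $\sum x_j^d$ and reduce to a
differential equation in the parameter. We take that idea from them. The use
of a twist of large degree to make cohomology lisse in a family is familiar
from proofs of Weil~II \cite{katz, ked-weil}; the $p$-adic one depends on
\cite{ked}. What we add is a direct proof of Theorem~\ref{thm:push} for
arbitrary coefficients, and an induction which uses only affine spaces and
$\GG_m$.

Besides standard $p$-adic analysis and the formal properties of rigid
cohomology, we quote two things, both of which are also quoted in \cite{ked}.
One is the local monodromy theorem over a field, which we use only through
Corollary~\ref{cor:local}. The other is descent along de Jong's alterations,
which we use only for singular $X$ in Theorem~\ref{thm:finite}. No result of
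\cite{ked} is used.

\subsection{Structure of the paper}

Chapter~\ref{sec:rings} sets up rings, modules and twists, and proves the
excision sequence for a hyperplane. Chapter~\ref{sec:gm} treats $\GG_m$.
Chapter~\ref{sec:push} constructs the pushforward of a twisted module, and
Chapter~\ref{sec:affine} carries out the induction on affine space. Up to that
point we work only with power series. Rigid cohomology enters in
Chapter~\ref{sec:final}, where the main results are deduced by the reductions
of Berthelot, Tsuzuki and Kedlaya.

\section{Overconvergent series and $(\sigma,\nabla)$-modules}
\label{sec:rings}

In this chapter we fix notation and make three simple computations of
cohomology. The absolute value is normalized by $|p| = p^{-1}$.

\subsection{Standard algebras}

\begin{defn}
Take variables $z_1,\dots,z_m$, some of which are declared \emph{inverted}.
For $\delta>1$, let $A_\delta$ be the ring of series $\sum_I a_I z^I$ over
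$K$, with negative exponents allowed for the inverted variables only, such
that $|a_I|\delta^{|I|} \to 0$; here $|I| = \sum_j |i_j|$. It is a Banach
algebra for the norm $|\cdot|_\delta = \max_I |a_I|\delta^{|I|}$. We call
$A = \bigcup_{\delta>1} A_\delta$ a \emph{standard algebra}, and write for
instance $A = K\ang{x,t^{\pm1}}^\dagger$. We put
$W_n = K\ang{x_1,\dots,x_n}^\dagger$.

Let $A_\ZZ \subset A$ be the ring of finite sums with integer coefficients.
Then
\begin{equation} \label{eq:integral}
\lim_{\delta \to 1} |a|_\delta \leq 1 \qquad (a \in A_\ZZ \otimes \ZZ_p).
\end{equation}
Let $\sigma: A \to A$ act by $\sigma_K$ on $K$ and by $z_j \mapsto z_j^q$. It
maps $A_\delta$ isometrically into $A_{\delta^{1/q}}$.
\end{defn}

\begin{remark} \label{rem:baire}
We twice use the open mapping theorem in the following form, which comes from
Baire's theorem. If a Banach space $E$ is the union of the images of countably
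many bounded maps $E_j \to E$ of Banach spaces, then one of these maps is
surjective and open.
\end{remark}

\subsection{Modules and their twists}

\begin{defn}
A \emph{$\nabla$-module} over a standard algebra $A$ is a finite projective
$A$-module $M$ with an integrable connection. The connection amounts to
commuting operators $\nabla_z$ lying over $\del_z = \del/\del z$, one for each
variable $z$. We write $H^i(M)$ for the cohomology of the de Rham complex,
which is the Koszul complex of these operators.

A \emph{$(\sigma,\nabla)$-module} has in addition a $\sigma$-semilinear map
$F: M \to M$ which induces an isomorphism $\sigma^*M \to M$ and satisfies
$\nabla_z F = qz^{q-1}F\nabla_z$ for all $z$.
\end{defn}

We present $M$ as $\eps A^r$ with $\eps$ an idempotent matrix. For $\delta$
close to $1$, $M_\delta = \eps A_\delta^r$ is a Banach space on which the
$\nabla_z$ are bounded. The pullbacks of $M$ to $A\ang{t}^\dagger$ and
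$A\ang{t^{\pm1}}^\dagger$ are denoted by $M\ang{t}$ and $M\ang{t^{\pm1}}$.

\begin{hypo} \label{hypo:field}
From here to the end of Section~\ref{subsec:induction}, assume that $k$ is
perfect, so that $\sigma_K$ is bijective, and that $K$ contains an element
$\pi$ with $\pi^{p-1}=-p$ and $\sigma_K(\pi)=\pi$. The usual formula for the
valuation of a factorial gives
\begin{equation} \label{eq:factorial}
1 \leq |j!/\pi^j| \leq pj \qquad (j \geq 1).
\end{equation}
\end{hypo}

\begin{defn}
For $\Phi \in A_\ZZ$, the \emph{twist} $M(\Phi)$ is the module $M$ with the
operators $\nabla_z + \pi\del_z\Phi$. If $M$ is a $(\sigma,\nabla)$-module,
then so is $M(\Phi)$, once $F$ is multiplied by
\[
\exp(\pi(\sigma\Phi-\Phi))
= \exp(\pi(\Phi^q-\Phi)) \exp(\pi(\sigma\Phi-\Phi^q)).
\]
Both factors are units of $A$ by \eqref{eq:integral}. Indeed, Dwork's series
$\exp(\pm\pi(T^q-T))$ has radius of convergence greater than $1$, and
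$\sigma\Phi-\Phi^q \in pA_\ZZ$.
\end{defn}

\subsection{Excision along a hyperplane}

\begin{lemma} \label{lem:excision}
Let $M$ be a $\nabla$-module over a standard algebra $A$.
\begin{enumerate}
\item[(a)] We have $H^i(M\ang{t}) \cong H^i(M)$.
\item[(b)] If $s$ is an inverted variable of $A$, then
$H^i(M\ang{t}(st)) = 0$ for all $i$.
\item[(c)] For $\Phi \in A_\ZZ[t]$ with constant term $\Phi_0$, there is a
long exact sequence
\[
\cdots \to H^{i-2}(M(\Phi_0)) \to H^i(M\ang{t}(\Phi)) \to
H^i(M\ang{t^{\pm1}}(\Phi)) \to \cdots.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Termwise integration preserves overconvergence. So $\del_t$ is surjective
on $M\ang{t}$, and its kernel is $M$.

(b) The operator $\del_t+\pi s$ has the inverse
$\sum_{j\geq 0} (-1)^j(\pi s)^{-j-1}\del_t^j$. To see that this converges,
take $1<\delta<\rho$ and consider the series over $M_\delta$ which converge
for $|t| \leq \rho$. On these the $j$-th term has norm at most
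$|j!/\pi^{j+1}|\,\delta^{j+1}\rho^{-j}$, which tends to $0$ by
\eqref{eq:factorial}.

(c) The quotient $Q = M\ang{t^{\pm1}}/M\ang{t}$ consists of the series
$\sum_{j \geq 1} \bv_j t^{-j}$ with $|\bv_j|_\delta = O(\delta^{-j})$ for some
$\delta>1$. Expand either of $\exp(\pm\pi(\Phi-\Phi_0))$ as
$\sum_{i \geq 0} g_it^i$. By \eqref{eq:factorial}, there is a constant
$c \geq 1$ with $|g_i|_\gamma \leq \gamma^{ci}$ for all $i$ and all
$\gamma>1$. If $\gamma^c<\delta$, then $\sum_i g_i\bv_{j+i}$ converges in
$M_\gamma$ and has norm $O(\delta^{-j})$. Hence the two exponentials act on
$Q$ by multiplication, as mutually inverse automorphisms. They identify the
connection twisted by $\Phi$ with the connection twisted by $\Phi_0$.

For the latter, the operator attached to $t$ is $\del_t$, which is injective
on $Q$ with cokernel $Mt^{-1}$. So the $i$-th cohomology of $Q$ is
$H^{i-1}(M(\Phi_0))$, and the sequence follows.
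\end{proof}

\section{Cohomology of the multiplicative group}
\label{sec:gm}

The result of this chapter is a special case of Crew's finiteness theorem
\cite{crew}. We include a proof, by the compactness argument of Cartan, Serre
and Schwartz, to show exactly what is needed from the local theory.

\subsection{Local monodromy}

Let $\calR$ be the Robba ring over $K$, whose elements are the Laurent series
in $t$ converging on some annulus $\gamma<|t|<1$. We define
$(\sigma,\nabla)$-modules over $\calR$ as above. The following theorem is due
to Andr\'e \cite{andre}, Kedlaya \cite{ked-mono} and Mebkhout \cite{meb-mono}.

\begin{theorem} \label{thm:monodromy}
Let $N$ be a free $(\sigma,\nabla)$-module over $\calR$. There is a finite
Galois extension of $k((t))$ such that, over the corresponding Galois
extension $\calR'$ of $\calR$, the connection on $N \otimes \calR'$ is a
successive extension of trivial ones. The ring $\calR'$ is a Robba ring over
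a finite extension of $K$.
\end{theorem}

\begin{cor} \label{cor:local}
For $N$ as above, the cokernel of $\nabla_t$ on $N$ is finite dimensional
over $K$.
\end{cor}
\begin{proof}
The trivial connection on $\calR'$ has finite dimensional cohomology, by
termwise integration. Hence so does $N \otimes \calR'$. Averaging over the
Galois group makes $H^1(N)$ a direct summand of $H^1(N \otimes \calR')$.
\end{proof}

\begin{remark}
As noted in \cite[Section~7.1]{ked}, the corollary also follows from the
earlier index theorem of Christol and Mebkhout \cite{cm}.
\end{remark}

\subsection{From local to global}

\begin{prop} \label{prop:gm}
A $(\sigma,\nabla)$-module $M$ over $A = K\ang{t^{\pm1}}^\dagger$ has finite
dimensional cohomology.
\end{prop}
\begin{proof}
Choose $\rho_0>1$ in $p^{\QQ}$ such that $M_{\rho_0}$ is defined and stable
under $\nabla_t$. The ring $A_{\rho_0}$ of functions on a closed annulus is
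principal, so $M_{\rho_0}$ is free. We fix a basis and regard elements of $M$
as vectors of Laurent series. The dimension of $H^0(M)$ is at most the rank
of $M$, so only $H^1(M) = M/\nabla_tM$ is at issue.

Let $\calR_0$ and $\calR_\infty$ be the Robba rings in $t$ and $t^{-1}$.
Suppose that $\bw \in M$ satisfies $\bw = \nabla_t\bv_0$ and
$\bw = \nabla_t\bv_\infty$, with $\bv_0 \in M \otimes \calR_0$ and
$\bv_\infty \in M \otimes \calR_\infty$. Let $\bv \in M$ be the sum of the
terms of $\bv_0$ of negative degree and the terms of $\bv_\infty$ of
nonnegative degree. Then $\bv_0-\bv$ converges for $|t|<1$, and
$\bv_\infty-\bv$ converges for $|t|>1$. So $\bw-\nabla_t\bv$ converges both
for $\rho_0^{-1} \leq |t|<1$ and for $1<|t| \leq \rho_0$; that is, it lies in
$M_{\rho_0}$.

By Corollary~\ref{cor:local}, such $\bw$ form a subspace of finite codimension
in $M$. Hence $M = M_\rho + \nabla_tM$ for some $\rho \in (1,\rho_0]$. Fix
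$\gamma \in (1,\rho)$, and for $1<\delta<\gamma$ give
\[
E_\delta = \{\bv \in M_\delta : \nabla_t\bv \in M_\gamma\}
\]
the graph norm. By Remark~\ref{rem:baire}, for some $\delta$ the map
$M_\rho \oplus E_\delta \to M_\gamma$ sending $(\bw,\bv)$ to
$\bw+\nabla_t\bv$ is surjective. Truncation of series shows that the inclusion
$M_\rho \to M_\gamma$ is a norm limit of operators of finite rank. Since
surjectivity is an open condition on bounded maps of Banach spaces,
$\nabla_tE_\delta$ has finite codimension in $M_\gamma$. As $M_\gamma$ surjects
onto $H^1(M)$, the proof is complete.
\end{proof}

\section{Pushforwards of twisted modules}
\label{sec:push}

In this chapter, $A$ is a standard algebra, $B = A\ang{x}^\dagger$, and
$M = \eps B^r$ is a $(\sigma,\nabla)$-module over $B$. We compute the
cohomology of a twist of $M$ in the direction of $x$. The previous chapter
is not used.

\subsection{Discs and annuli}

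We need to let the radius of the base tend to $1$ while the radius of the
fibre stays fixed.

\begin{defn}
Let $J$ be an interval $[0,\rho]$ or $[\rho',\rho]$, where
$1<\rho' \leq \rho$. Let $B_{\delta,J}$ be the ring of series $\sum a_ix^i$
over $A_\delta$, with $i \geq 0$ in the first case and $i \in \ZZ$ in the
second, such that $|a_i|_\delta\gamma^i \to 0$ for all $\gamma \in J$. It is a
Banach algebra for the norm $\sup_{i,\gamma} |a_i|_\delta\gamma^i$. For
$\delta$ and $\rho$ close to $1$, put $M_{\delta,J} = \eps B_{\delta,J}^r$.
Let $B_J$ and $M_J$ be the unions of these as $\delta \to 1$.
\end{defn}

Thus $M$ is the union of the $M_{[0,\rho]}$. Separating negative from
nonnegative powers of $x$ gives the exact Mayer--Vietoris sequence
\begin{equation} \label{eq:mv}
0 \to M_{[0,\rho]} \to M_{[0,\rho']} \oplus M_{[\rho',\rho]} \to
M_{[\rho',\rho']} \to 0.
\end{equation}

\subsection{Interlude: convergence of Taylor series}

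The \emph{Taylor series} of an element $\bv$ of any of these modules is
\[
\tau(\bv) = \sum_{j \geq 0} \frac{\nabla_x^j\bv}{j!}\,h^j.
\]
It is the only formal series in $h$ with constant term $\bv$ which is killed
by $\del_h-\nabla_x$. The next lemma is a form of Dwork's principle that
Frobenius enlarges radii of convergence; compare \cite{cd}.

\begin{lemma} \label{lem:taylor}
There exist $\rho_0>1$ and $\eta_0 \in (0,1)$ with the following property. Put
$\rho_m = \rho_0^{1/q^m}$ and $\eta_m = \eta_0^{1/q^m}$. If $m \geq 0$ and
$1 < \delta,\rho' \leq \rho_m$, then the Taylor series of every element of
$M_{\delta,[\rho',\rho_m]}$ converges for $|h| \leq \eta_m$.
\end{lemma}
\begin{proof}
For $0<\eta<1$, call $(\rho,\eta)$ \emph{good} if $\tau(\bv)$ converges over
$M_\rho$ for $|h| \leq \eta$ whenever $\bv \in M_\rho$. We have
$\tau(b\bv) = b(x+h)\tau(\bv)$, and $\del_x^j/j!$ has norm at most $1$ on all
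our rings. So goodness can be checked on generators of $M_\rho$, and it
implies the same convergence on $M_{\delta,[\rho',\rho]}$ for
$\delta,\rho' \leq \rho$.

Choose $\rho \in (1,p^{1/2})$ so close to $1$ that $\nabla_x$ acts on $M_\rho$
and $F$ maps $M_\rho$ onto a generating set of $M_{\rho^{1/q}}$. These
conditions persist when $\rho$ decreases. Since $\nabla_x$ is bounded,
$(\rho,\eta)$ is good for some $\eta$. Now
\[
\tau(F\bv) = \sum_{j \geq 0} F\left(\frac{\nabla_x^j\bv}{j!}\right)
\bigl((x+h)^q-x^q\bigr)^j,
\]
because the right side has constant term $F\bv$ and is killed by
$\del_h-\nabla_x$. For $|x| \leq \rho^{1/q}$ and $|h| \leq 1$ we have
\[
|(x+h)^q-x^q| \leq \max\{|h|^q,\ p^{-1/2}|h|\}.
\]
Therefore, if $(\rho,\eta)$ is good, so is
$(\rho^{1/q}, \min\{\eta^{1/q}, p^{1/2}\eta\})$. After finitely many
iterations the minimum is attained by its first entry, and this remains so
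from then on. Take for $(\rho_0,\eta_0)$ the pair reached at that stage.
\end{proof}

\subsection{The pushforward theorem}

\begin{theorem} \label{thm:push}
There is an integer $d(M,x) \geq 2$ with the following property. Let
$\Phi \in A_\ZZ[x]$ have degree $d \geq d(M,x)$ prime to $p$, with leading
coefficient a unit of $A_\ZZ$, and put $\Phi' = \del_x\Phi$.
\begin{enumerate}
\item[(a)] The operator $D = \nabla_x+\pi\Phi'$ is injective on $M$, its
cokernel $G$ is naturally a $(\sigma,\nabla)$-module over $A$, and
$H^i(M(\Phi)) \cong H^{i-1}(G)$.
\item[(b)] If $M = N\ang{x}$ is pulled back from $A$ and $\Phi = x^d$, then
$G \cong N^{\oplus(d-1)}$ as a $\nabla$-module.
\end{enumerate}
\end{theorem}
We call $G$ the \emph{pushforward} of $M(\Phi)$ along $x$.
\begin{proof}
In case (b) we choose $\eps$ with entries in $A$. Take $\rho_m,\eta_m$ from
Lemma~\ref{lem:taylor}. Let $C$ bound the norms of $\eps$ and of $\nabla_x$ on
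$M_{\delta,[0,\rho_0]}$ for all $\delta \in (1,\rho_0]$. Choose $d(M,x)$ so
that $d \geq d(M,x)$ implies
\begin{equation} \label{eq:large}
C^2\rho_0^{1-d} < |\pi|, \qquad \rho_1^{1-d} < \eta_0.
\end{equation}

Let $c$ be the leading coefficient of $\Phi$. Then
$\Phi' = dcx^{d-1}(1+w)$, where $w$ is a polynomial in $x^{-1}$ over
$A_\ZZ \otimes \ZZ_p$ without constant term. Fix $1<\rho' \leq \rho$. By
\eqref{eq:integral}, any such polynomial has norm less than $1$ in
$B_{\delta,[\rho',\rho]}$ once $\delta$ is close to $1$. So $\Phi'$ is then a
unit of this ring, and
\begin{equation} \label{eq:inverse}
\limsup_{\delta \to 1} |1/\Phi'| \leq (\rho')^{1-d}.
\end{equation}

\emph{Step 1: the disc of radius $\rho_0$.}
Write $[\cdot]_+$ for the part of a series of nonnegative degree in $x$.
Define an $A$-linear endomorphism of $M_{[0,\rho_0]}$ by
\[
\lambda(\bv) = \eps\,[\bv/(\pi\Phi')]_+,
\]
the quotient being taken on the circle $|x| = \rho_0$. It is a left inverse
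of multiplication by $\pi\Phi'$. By \eqref{eq:large} and \eqref{eq:inverse},
$\lambda\nabla_x$ has norm less than $1$ on $M_{\delta,[0,\rho_0]}$ for all
$\delta$ close to $1$. Hence $\lambda D = 1+\lambda\nabla_x$ is invertible. So
$D$ is injective on $M_{[0,\rho_0]}$, and $\ker\lambda$ is a complement both to
the image of $D$ and to the image of $\Phi'$:
\[
M_{[0,\rho_0]}/DM_{[0,\rho_0]} \cong \ker\lambda \cong
M_{[0,\rho_0]}/\Phi'M_{[0,\rho_0]}.
\]
Division with remainder shows that $B_{[0,\rho_0]}/(\Phi')$ is free over $A$
on $1,x,\dots,x^{d-2}$. The module on the right is a direct summand of $r$
copies of it, so it is finite projective over $A$.

\emph{Step 2: the annuli.}
Fix $m \geq 0$, and let $J$ be $[\rho_{m+1},\rho_m]$ or
$[\rho_{m+1},\rho_{m+1}]$. We claim that $D$ is bijective on $M_{\delta,J}$ for
all $\delta$ close to $1$. Taking $q^m$-th roots in \eqref{eq:large} gives
$\rho_{m+1}^{1-d}<\eta_m$. By \eqref{eq:inverse}, we may therefore assume
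that $|1/\Phi'|<\eta_m$ in $B_{\delta,J}$. Write
\[
\Phi(x+h)-\Phi(x) = \Phi' \cdot h(1+y), \qquad
y = \sum_{j=2}^d \frac{\del_x^j\Phi}{j!\,\Phi'}\,h^{j-1}.
\]
For $j \geq 2$, the polynomial $\del_x^j\Phi/j!$ lies in $A_\ZZ[x]$ and has
degree at most $d-2$. So the coefficients of $y$ have norm less than $1$ for
$\delta$ close to $1$, just as $w$ does.

Put $T = (1/\Phi')\nabla_x$. For $\bv \in M_{\delta,J}$ we have the formal
identity
\[
\tau(\bv) = \sum_{j \geq 0} \frac{T^j\bv}{j!}
\bigl(\Phi(x+h)-\Phi(x)\bigr)^j,
\]
since again the right side is killed by $\del_h-\nabla_x$. In other words,
the substitution $h \mapsto h(1+y)$ carries
$\sum_j (\Phi')^j(T^j\bv)h^j/j!$ to $\tau(\bv)$. This substitution is injective
on formal series. It is also bijective on the Banach space of series
converging for $|h| \leq \eta_m$, where it differs from the identity by an
operator of norm less than $1$. By Lemma~\ref{lem:taylor} and the inequality
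$\eta_m \leq \eta_{m+1}$, that space contains $\tau(\bv)$. Hence
$|(\Phi')^jT^j\bv/j!|\,\eta_m^j$ is bounded, and \eqref{eq:factorial} gives
\[
|\pi^{-j}T^j\bv| = O\bigl(j\,(|1/\Phi'|/\eta_m)^j\bigr) \to 0.
\]
Thus $\sum_j (-T/\pi)^j$ converges pointwise to an inverse of the bounded
operator $1+T/\pi$. As $D = \pi\Phi'(1+T/\pi)$, the claim follows.

\emph{Step 3: shrinking the disc.}
By Step~2 and \eqref{eq:mv}, each inclusion
$M_{[0,\rho_m]} \to M_{[0,\rho_{m+1}]}$ induces isomorphisms on the kernel and
cokernel of $D$. Passing to the union and using Step~1, we find that $D$ is
injective on $M$ and that $\ker\lambda \to G$ is an isomorphism. In
particular, $G$ is finite projective over $A$.

The operators of $M(\Phi)$ attached to the variables of $A$ commute with $D$.
They make $G$ a $\nabla$-module, with $H^i(M(\Phi)) \cong H^{i-1}(G)$. In case
(b), $\ker\lambda = \bigoplus_{j=0}^{d-2} Nx^j$ and these operators preserve
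each summand. This proves (b).

\emph{Step 4: Frobenius.}
Let $F$ now denote the Frobenius of $M(\Phi)$. Since $DF = qx^{q-1}FD$, the map
$\bv \mapsto qx^{q-1}F\bv$ induces a horizontal map $\sigma^*G \to G$. We must
show that it is bijective.

Because $\sigma_K$ is bijective, $B$ is free over $\sigma(B)$ on the monomials
with exponents in $\{0,\dots,q-1\}$. So the isomorphism $\sigma^*M \cong M$
gives
\[
M = \bigoplus_{a=0}^{q-1} x^aM', \qquad
M' = A \cdot F(M) \cong A \otimes_{\sigma,A} M.
\]
For $a \geq 1$ we have $D(x^aF\bv) = x^{a-1}F(a\bv+qxD\bv)$, so $D$ maps
$x^aM'$ into $x^{a-1}M'$. It maps $M'$ into $x^{q-1}M'$ by $q \otimes D$. Thus
$G$ is the direct sum of the cokernels of these $q$ maps, and our map
identifies $\sigma^*G$ with the last of them. A split injection between finite
projective modules of equal rank is an isomorphism.
\end{proof}

\begin{remark} \label{rem:projection}
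Adding an element $\Psi$ of $A_\ZZ$ to $\Phi$ does not change $D$, and it
replaces $G$ by $G(\Psi)$.
\end{remark}

\section{The cohomology of affine space}
\label{sec:affine}

We now combine the last three chapters to prove finiteness over $W_n$, and
then draw two consequences.

\subsection{Finite dimensionality}
\label{subsec:induction}

\begin{theorem} \label{thm:affine}
Under Hypothesis~\ref{hypo:field}, every $(\sigma,\nabla)$-module $M$ over
$W_n$ has finite dimensional cohomology.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Put
$N_0 = M\ang{u,t^{\pm1}}$. For $j=1,\dots,n$ in turn, choose
$d_j \geq d(N_{j-1},x_j)$ prime to $p$, and let $N_j$ be the pushforward of
$N_{j-1}(tx_j^{d_j})$ along $x_j$. Then choose $e$ prime to $p$ with
\[
e \geq \max\{d(N_n,u),\ d(M,x_n),\ d(M\ang{u},u)\},
\]
and put
\[
f = x_1^{d_1}+\cdots+x_n^{d_n}, \qquad \Phi = u^e+t(f-u).
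\]
Lemma~\ref{lem:excision}(c) gives an exact sequence
\[
\cdots \to H^{i-2}(M\ang{u}(u^e)) \to H^i(M\ang{u,t}(\Phi)) \to
H^i(N_0(\Phi)) \to \cdots,
\]
whose terms we examine from right to left.

Let $N_{n+1}$ be the pushforward of $N_n(u^e-tu)$ along $u$. It is a
$(\sigma,\nabla)$-module over $K\ang{t^{\pm1}}^\dagger$. By
Theorem~\ref{thm:push} and Remark~\ref{rem:projection},
\[
H^i(N_0(\Phi)) \cong H^{i-n}(N_n(u^e-tu)) \cong H^{i-n-1}(N_{n+1}).
\]
This is finite dimensional by Proposition~\ref{prop:gm}.

For the middle term, replace the coordinate $u$ by $s = f-u$. This change of
coordinates and its inverse are given by integral polynomials, so they
preserve overconvergence. They also fix $W_n$, so the pullback of $M$ is
unaffected. Now $\Phi = (f-s)^e+st$. By Lemma~\ref{lem:excision}(b), applied to
$M\ang{s^{\pm1}}((f-s)^e)$, the cohomology vanishes once $s$ is inverted. Part
(c) of that lemma for the variable $s$, followed by part (a), gives
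\[
H^i(M\ang{u,t}(\Phi)) \cong H^{i-2}(M\ang{t}(f^e)) \cong H^{i-2}(M(f^e)).
\]
The polynomial $f^e$ is monic in $x_n$, of degree $ed_n$ prime to $p$. By
Theorem~\ref{thm:push}, $M(f^e)$ pushes forward to a $(\sigma,\nabla)$-module
over $W_{n-1}$. So the middle term is finite dimensional by induction.

It follows that $H^i(M\ang{u}(u^e))$ is finite dimensional for all $i$. By
Theorem~\ref{thm:push}(b), this space is $H^{i-1}(M)^{\oplus(e-1)}$. Since
$e \geq 2$, we are done.
\end{proof}

\subsection{Duals and products}

In this section $K$ is arbitrary and Frobenius plays no part. We give $W_n$
the locally convex inductive limit topology. It is then of \emph{compact
type}: it is a countable inductive limit of Banach spaces along compact
injections. Closed subspaces and Hausdorff quotients of such spaces are again
of compact type \cite[Proposition~1.2]{st}, and a continuous linear bijection
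between two of them is a homeomorphism \cite[Proposition~8.8]{schneider}. The
Hahn--Banach theorem holds over $K$ \cite[Corollary~9.4]{schneider}.

\begin{prop} \label{prop:formal}
Let $M$ be a $\nabla$-module over $W_n$ with finite dimensional cohomology,
and let $C$ be its de Rham complex.
\begin{enumerate}
\item[(a)] The cohomology of the continuous dual of $C$ is the dual of
$H^*(M)$.
\item[(b)] For every $\nabla$-module $N$ over $W_m$, the product map
$H^*(M) \otimes_K H^*(N) \to H^*(M \boxtimes N)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Let $Z \subseteq C$ be the closed subspace of cocycles. Choose a graded
subspace $H \subseteq Z$ which maps isomorphically onto $H^*(M)$.

(a) The map $H^i \oplus (C^{i-1}/Z^{i-1}) \to Z^i$ is a continuous bijection,
hence a homeomorphism. So each differential has closed image and is open onto
that image. The claim now follows from the Hahn--Banach theorem.

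(b) Fix $\rho$ close to $1$. The Banach space $Z \cap C_\rho$ is the union, as
$\delta \to 1$, of the images of the Banach spaces
\[
\{(\alpha,\beta) \in H \oplus C_\delta : \alpha+\nabla\beta \in C_\rho\}.
\]
By Remark~\ref{rem:baire}, there is one $\delta$ such that every cocycle
$\omega \in C_\rho$ equals $\alpha+\nabla\beta$, with $|\alpha|$ and
$|\beta|_\delta$ at most a constant times $|\omega|_\rho$. Apply this to each
coefficient of an overconvergent series in the variables of $W_m$. It shows
that $H \otimes_K W_m$ maps quasi-isomorphically to the de Rham complex of
$M \boxtimes W_m$ relative to $W_m$. Now tensor over $W_m$ with the terms of
the de Rham complex of $N$, which are projective, and take total complexes.
\end{proof}

\section{Proofs of the main results}
\label{sec:final}

It remains to pass from affine space to general varieties. The methods of this
chapter are those of \cite{ber-dual, tsu-gysin, tsu-descent, ked}, except that
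open covers take the place of the Gysin isomorphism. We drop the subscript
``rig''.

\subsection{Formal properties of rigid cohomology}

We use the following facts about overconvergent isocrystals. None of them
depends on finiteness with coefficients. General references are
\cite{ber-coh, ber-fin, lestum}.
\begin{enumerate}
\item[(R1)]
An isocrystal on $\AAA^n$ defines a $\nabla$-module over $W_n$ with the same
cohomology. An $F$-isocrystal defines a $(\sigma,\nabla)$-module.
\item[(R2)]
For $Z$ closed in $X$ with complement $U$, there are long exact sequences
\begin{gather*}
\cdots \to H^i_Z(X,\calE) \to H^i(X,\calE) \to H^i(U,\calE) \to \cdots,\\
\cdots \to H^i_c(U,\calE) \to H^i_c(X,\calE) \to H^i_c(Z,\calE) \to \cdots.
\end{gather*}
The space $H^i_Z(X,\calE)$ depends only on a neighborhood of $Z$ in $X$.
\item[(R3)]
Cohomology ignores nilpotents and commutes with finite extensions of $K$
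(see also \cite[Theorem~11.8.1]{chi-tsu}).
\item[(R4)]
Pushforward along a finite \'etale map preserves isocrystals and
$F$-isocrystals. It commutes with duals and with extension of $K$, and it
leaves $H^*$ and $H^*_c$ unchanged \cite[Section~2.6]{tsu-gysin}.
\item[(R5)]
The Poincar\'e pairing and the K\"unneth maps are compatible with (R2)--(R4)
\cite{ber-dual}, \cite[Sections~6.2, 6.3]{tsu-gysin}.
\end{enumerate}

\subsection{Reduction to affine space}

The first lemma is Achinger's form \cite[Section~5.2]{achinger} of a result of
Kedlaya \cite{ked-etale}. We recall its short proof.

\begin{lemma} \label{lem:etale}
If an affine $k$-variety $\Spec R$ has an \'etale map to $\AAA^n$, then it has
a finite \'etale map to $\AAA^n$.
\end{lemma}
\begin{proof}
Choose $z_1,\dots,z_m \in R$, with $m \geq n$ minimal, such that $R$ is finite
over the subalgebra they generate and $dz_1,\dots,dz_n$ is a basis of
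$\Omega^1_{R/k}$. If $m>n$, the $z_j$ satisfy a nonzero polynomial relation.
Let $l$ be a multiple of $p$ exceeding its degree, and put
$z_j' = z_j-z_m^{l^j}$ for $j<m$. The relation shows that $z_m$ is integral
over $k[z_1',\dots,z_{m-1}']$. Since $dz_j' = dz_j$, this contradicts
minimality. So $m=n$, and $(z_1,\dots,z_n)$ is finite \'etale.
\end{proof}

Call a variety \emph{small} if it is affine and \'etale over an affine space.

\begin{lemma} \label{lem:devissage}
Let $P(U,Z)$ be a property of pairs in which $U$ is open in a fixed smooth
variety and $Z$ is closed in $U$. Write $P(U)$ for $P(U,U)$. Suppose that:
\begin{enumerate}
\item[(a)] $P(U,Z)$ depends only on a neighborhood of $Z$;
\item[(b)] any two of $P(U,Z)$, $P(U)$, $P(U \setminus Z)$ imply the third;
\item[(c)] $P(U)$ holds when $U$ is small.
\end{enumerate}
Then $P$ holds for all pairs.
\end{lemma}
\begin{proof}
By (b) it is enough to prove $P(U)$. We use induction on the number of small
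open sets needed to cover $U$. Write $U = V \cup V'$, where $V$ is small and
$V'$ needs fewer. By separatedness, $V \cap V'$ also needs fewer. Put
$Z = U \setminus V' = V \setminus V'$. Then (b) gives $P(V,Z)$, (a) gives
$P(U,Z)$, and (b) gives $P(U)$.
\end{proof}

Next we remove Hypothesis~\ref{hypo:field}. When $k$ is imperfect we shall
need finite extensions of $K$ to which $\sigma_K$ may not extend, so we allow
for them now.

\begin{defn}
Let $K_1$ be a finite extension of $K$ whose residue field $k_1$ is purely
inseparable over $k$. An isocrystal over $K_1$ on a $k_1$-variety $Y$ is
\emph{admissible} if it is the pullback, along some $k$-morphism $Y \to X$, of
an overconvergent $F$-isocrystal over $K$ on a $k$-variety $X$.
\end{defn}

Admissibility is preserved by pullbacks, duals, and further extensions of the
same kind. We prove the main theorems for all admissible isocrystals.

\begin{prop} \label{prop:smooth}
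Let $\calE$ be admissible on a smooth $k_1$-variety $Y$, and let
$Z \subseteq Y$ be closed. Then every $H^i_Z(Y/K_1,\calE)$ is finite
dimensional.
\end{prop}
\begin{proof}
By (R2) and Lemma~\ref{lem:devissage}, we may assume that $Z=Y$ is small.
Choose a finite \'etale map $g: Y \to \AAA^n$ by Lemma~\ref{lem:etale}, and let
$M_1$ be the $\nabla$-module of $g_*\calE$. By (R1) and (R4), we must show that
$H^i(M_1)$ is finite dimensional.

Let $L_0$ be the completion of the direct limit of copies of $K$ along
$\sigma_K$. It is discretely valued, its residue field is the perfection of
$k$, and $\sigma_K$ extends to an automorphism of it. The field $L = L_0(\pi)$
is the splitting field of $T^{p-1}+p$ over $L_0$, and is cyclic of degree
dividing $p-1$. So $\sigma_K$ extends further to $L$, and the $(p-1)$-st power
of the extension fixes $\pi$ and lifts the $q^{p-1}$-th power map. With this
Frobenius, $L$ satisfies Hypothesis~\ref{hypo:field}.

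The field $k_1$ embeds uniquely over $k$ into the residue field of $L$. Extend
$Y$ and $g$ along this embedding, pull back the given $F$-isocrystal, and push
it forward along $g$. We obtain a $(\sigma,\nabla)$-module $M$ with
coefficients in $L$. Over a compositum $L'$ of $L$ and $K_1$, the
$\nabla$-modules $M$ and $M_1$ become isomorphic; call the result $M'$. Since
$L'/L$ is finite, $H^i(M') = H^i(M) \otimes_L L'$, and this is finite
dimensional by Theorem~\ref{thm:affine}.

Finally, the map $H^i(M_1) \otimes_{K_1} L' \to H^i(M')$ is injective. Indeed,
suppose that $\sum c_j\omega_j$ is exact, where $c_j \in L'$ and the cocycles
$\omega_j$ are independent in $H^i(M_1)$. A continuous linear form
$\ell: L' \to K_1$, applied to coefficients, gives a map of de Rham complexes.
So $\sum \ell(c_j)\omega_j$ is exact and all $\ell(c_j)$ vanish. By the
Hahn--Banach theorem, all $c_j$ vanish.
\end{proof}

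\subsection{Cohomology without supports}

For singular varieties we need two published theorems. De Jong
\cite[Theorem~4.1]{dejong} proved that every variety over a perfect field
receives a proper surjection from a smooth variety. Tsuzuki
\cite[Theorem~4.5.1]{tsu-descent} proved that for a proper hypercovering
$Y_\bullet \to X$ of varieties and any overconvergent isocrystal $\calE$ on
$X$, there is a spectral sequence
\[
E_1^{ab} = H^b(Y_a,\calE) \Longrightarrow H^{a+b}(X,\calE).
\]

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Fix $i$. By de Jong's theorem, over the perfection of $k$ the variety $X$ has
a proper hypercovering with smooth terms. Its $(i+1)$-truncation descends to
a finite subextension $k_1$. Taking the coskeleton, we obtain a proper
hypercovering $Y_\bullet$ of $X_{k_1}$ with $Y_a$ smooth over $k_1$ for
$a \leq i+1$.

Choose a finite extension $K_1$ of $K$ with residue field $k_1$. By
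Proposition~\ref{prop:smooth}, the terms $E_1^{ab}$ with $a+b=i$ are finite
dimensional over $K_1$. Hence so is $H^i(X_{k_1}/K_1,\calE)$, and we conclude
by (R3).
\end{proof}

\subsection{Poincar\'e duality and compact supports}

We begin by making cohomology with compact supports explicit on affine space;
compare \cite[Section~8.1]{ked}.

\begin{lemma} \label{lem:compact}
Let $\calE$ be an overconvergent isocrystal on $\AAA^n$, and let $C$ be the de
Rham complex of its $\nabla$-module $M$. Then $H^{2n-i}_c(\AAA^n,\calE^\dual)$
is the cohomology of the continuous dual of $C$ at the term dual to $C^i$. Up
to a nonzero constant, the Poincar\'e pairing is given by evaluation.
\end{lemma}
\begin{proof}
Let $V$ be a closed polydisc of radius greater than $1$ on which $\calE$ is
defined. By definition, $H^*_c$ is de Rham cohomology on $V$ with supports in
the unit polydisc. The complement of the latter is admissibly covered by the
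sets $V_j = \{|x_j|>1\}$, whose intersections are quasi-Stein. So the
cohomology of $\calO_V$ with these supports is computed by
\[
\calO_V(V) \to \bigoplus_j \calO_V(V_j) \to \cdots \to
\calO_V(V_1 \cap \cdots \cap V_n).
\]
Decompose each Laurent series according to the set $S$ of variables having
negative exponent. The $S$-part of $\calO_V(\bigcap_{j \in S'}V_j)$ is one and
the same space for all $S' \supseteq S$, and is zero for other $S'$. Hence the
$S$-part of the complex is acyclic unless $S = \{1,\dots,n\}$.

What remains, in degree $n$, is the space $W_n^\dual$ of series with all
exponents negative which converge when all $|x_j|>1$. The residue identifies
it with the continuous dual of $W_n$. Thus $H^{n+j}_c(\AAA^n,\calE^\dual)$ is
the $j$-th cohomology of $M^\dual \otimes W_n^\dual \otimes \Omega^\bullet$,
whose $j$-th term is dual to $C^{n-j}$. The Leibniz rule shows that the
differentials are transposes up to sign. For trivial $\calE$, the residue
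identifies $H^{2n}_c(\AAA^n)$ with $K$, so Berthelot's trace is a nonzero
multiple of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
By Proposition~\ref{prop:smooth}, it suffices to show that the maps
$H^{2d-i}_c(Z,\calE^\dual) \to H^i_Z(X,\calE)^\dual$ are bijective. By (R2),
(R5) and the five lemma, this property satisfies (a) and (b) of
Lemma~\ref{lem:devissage}. So we may assume that $Z=X$ is small. By
Lemma~\ref{lem:etale}, (R4) and (R5), we may then replace $\calE$ by its
pushforward to $\AAA^d$, which has finite dimensional cohomology. Now apply
Lemma~\ref{lem:compact} and Proposition~\ref{prop:formal}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite2}]
We use induction on $\dim X$. By (R3) we may make a finite purely inseparable
extension of $k$ and discard nilpotents. After this, $X$ has a dense open
subset $U$ which is a disjoint union of small varieties. The result holds for
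$U$ by Theorem~\ref{thm:poincare} and Proposition~\ref{prop:smooth}, and for
$X \setminus U$ by induction. It follows for $X$ by (R2).
\end{proof}

\subsection{The K\"unneth formula}

\begin{proof}[Proof of Theorem~\ref{thm:kunneth}]
For \eqref{eq:kun2}, use (R5) and the five lemma to apply
Lemma~\ref{lem:devissage} in each factor in turn. This reduces us to the case
where both $Z_j = X_j$ are small. After pushing forward to affine spaces, the
assertion is Proposition~\ref{prop:formal}(b).

For \eqref{eq:kun1}, induction on $\dim X_1+\dim X_2$ as in the preceding proof
again reduces us to small $X_j$. Pushing forward, we obtain isocrystals on
affine spaces whose duals have finite dimensional cohomology. The residue of
a product of series in disjoint sets of variables is the product of their
residues. So by Lemma~\ref{lem:compact} and Proposition~\ref{prop:formal}, the
map \eqref{eq:kun1} is, up to signs, the inverse transpose of the isomorphism
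\eqref{eq:kun2} for the dual isocrystals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achinger}
P. Achinger, Wild ramification and $K(\pi,1)$ spaces,
\emph{Invent. Math.} \textbf{210} (2017), 453--499.

\bibitem{andre}
Y. Andr\'e, Filtrations de type Hasse-Arf et monodromie $p$-adique,
\emph{Invent. Math.} \textbf{148} (2002), 285--317.

\bibitem{ablrs}
J. Ansch\"utz, G. Bosco, A.-C. Le Bras, J. E. Rodr\'iguez Camargo and
P. Scholze, Analytic de Rham stacks of Fargues--Fontaine curves,
arXiv:2510.15196 (2025).

\bibitem{ber-coh}
P. Berthelot, Cohomologie rigide et cohomologie rigide \`a supports propres,
premi\`ere partie, Pr\'epublication IRMAR 96-03 (1996).

\bibitem{ber-fin}
P. Berthelot, Finitude et puret\'e cohomologique en cohomologie rigide,
\emph{Invent. Math.} \textbf{128} (1997), 329--377.

\bibitem{ber-dual}
P. Berthelot, Dualit\'e de Poincar\'e et formule de K\"unneth en cohomologie
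rigide, \emph{C. R. Acad. Sci. Paris} \textbf{325} (1997), 493--498.

\bibitem{caro-tsu}
D. Caro and N. Tsuzuki, Overholonomicity of overconvergent $F$-isocrystals
over smooth varieties, \emph{Ann. of Math.} \textbf{176} (2012), 747--813.

\bibitem{chi-tsu}
B. Chiarellotto and N. Tsuzuki, Cohomological descent of rigid cohomology for
\'etale coverings, \emph{Rend. Sem. Mat. Univ. Padova} \textbf{109} (2003),
63--215.

\bibitem{cd}
G. Christol and B. Dwork, Modules diff\'erentiels sur des couronnes,
\emph{Ann. Inst. Fourier} \textbf{44} (1994), 663--701.

\bibitem{cm}
G. Christol and Z. Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations
diff\'erentielles $p$-adiques III, \emph{Ann. of Math.} \textbf{151} (2000),
385--457.

\bibitem{crew}
R. Crew, Finiteness theorems for the cohomology of an overconvergent
isocrystal on a curve, \emph{Ann. Sci. \'Ec. Norm. Sup.} \textbf{31} (1998),
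717--763.

\bibitem{dejong}
A. J. de Jong, Smoothness, semi-stability and alterations,
\emph{Publ. Math. IH\'ES} \textbf{83} (1996), 51--93.

\bibitem{dwork}
B. Dwork, On the zeta function of a hypersurface II,
\emph{Ann. of Math.} \textbf{80} (1964), 227--299.

\bibitem{katz}
N. M. Katz, $L$-functions and monodromy: four lectures on Weil II,
\emph{Adv. Math.} \textbf{160} (2001), 81--132.

\bibitem{ked-mono}
K. S. Kedlaya, A $p$-adic local monodromy theorem,
\emph{Ann. of Math.} \textbf{160} (2004), 93--184.

\bibitem{ked-etale}
K. S. Kedlaya, More \'etale covers of affine spaces in positive
characteristic, \emph{J. Algebraic Geom.} \textbf{14} (2005), 187--192.

\bibitem{ked}
K. S. Kedlaya, Finiteness of rigid cohomology with coefficients,
\emph{Duke Math. J.} \textbf{134} (2006), 15--97; arXiv:math/0208027.

\bibitem{ked-weil}
K. S. Kedlaya, Fourier transforms and $p$-adic ``Weil II'',
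\emph{Compos. Math.} \textbf{142} (2006), 1426--1450.

\bibitem{ked-ss}
K. S. Kedlaya, Semistable reduction for overconvergent $F$-isocrystals IV,
\emph{Compos. Math.} \textbf{147} (2011), 467--523.

\bibitem{lestum}
B. Le Stum, \emph{Rigid Cohomology}, Cambridge Univ. Press, 2007.

\bibitem{meb-fin}
Z. Mebkhout, Sur le th\'eor\`eme de finitude de la cohomologie $p$-adique
d'une vari\'et\'e affine non singuli\`ere, \emph{Amer. J. Math.} \textbf{119}
(1997), 1027--1081.

\bibitem{meb-mono}
Z. Mebkhout, Analogue $p$-adique du th\'eor\`eme de Turrittin et le
th\'eor\`eme de la monodromie $p$-adique, \emph{Invent. Math.} \textbf{148}
(2002), 319--351.

\bibitem{monsky}
P. Monsky, Finiteness of de Rham cohomology,
\emph{Amer. J. Math.} \textbf{94} (1972), 237--245.

\bibitem{qin}
J. Qin, The arithmetic de Rham stack, arXiv:2608.20203 (2026).

\bibitem{schneider}
P. Schneider, \emph{Nonarchimedean Functional Analysis}, Springer, 2002.

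\bibitem{st}
P. Schneider and J. Teitelbaum, Locally analytic distributions and $p$-adic
representation theory, with applications to $GL_2$,
\emph{J. Amer. Math. Soc.} \textbf{15} (2002), 443--468.

\bibitem{shiho}
A. Shiho, Crystalline fundamental groups II,
\emph{J. Math. Sci. Univ. Tokyo} \textbf{9} (2002), 1--163.

\bibitem{tsu-gysin}
N. Tsuzuki, On the Gysin isomorphism of rigid cohomology,
\emph{Hiroshima Math. J.} \textbf{29} (1999), 479--527.

\bibitem{tsu-descent}
N. Tsuzuki, Cohomological descent of rigid cohomology for proper coverings,
\emph{Invent. Math.} \textbf{151} (2003), 101--133.

\end{thebibliography}

\end{document}
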